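\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newproof{pf}{Proof}
\newdefinition{dfn}{Definition}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\begin{frontmatter}
\title{Cartan subalgebras and planar fixed point subfactors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burstein obtained subfactor planar algebras as the fixed points of groups acting on bipartite graph
planar algebras. In this paper we characterize the planar algebras which arise in this way. They are
exactly the standard invariants of those extremal subfactors $M_0\subset M_1$ for which a Cartan
subalgebra of $M_0$ lies in a Cartan subalgebra of $M_1$. We use this to find all standard invariants
of extremal subfactors of the factors $L^\infty(X)\rtimes\mathbb F_n$. For $n=\infty$ they are the
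fixed point algebras, and for $2\le n<\infty$ they are the fixed point algebras of groups which
preserve the spin vector. In finite depth, they are the group-theoretical ones.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The standard invariant of a finite index extremal $II_1$ subfactor is a subfactor planar algebra
(SPA), and every SPA comes from some subfactor (\cite{JonP}, \cite{PopA}). It is much harder to say
which SPAs occur once the ambient factor is required to belong to a given class.

Burstein \cite{Bur} gave a general source of SPAs. He computed the automorphisms of the bipartite
graph planar algebra (BGPA) $P_\Gamma$ of \cite{JonB}, and took the fixed points $P_\Gamma^G$ under
a group $G$. The group-subgroup, Wassermann, diagonal and Bisch-Haagerup subfactors all have
invariants of this form, and groups acting on trees give many more. Approximation properties of
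fixed point algebras have since been studied by Brothier \cite{Bro} and by Arano and Vaes \cite{AV}.
All of this work starts from the graph and the group. It leaves open which property of a subfactor
would produce them.

We show that the property is compatibility with Cartan subalgebras. An SPA has the form $P_\Gamma^G$
if and only if it is the standard invariant of a subfactor $M_0\subset M_1$ with Cartan subalgebras
$A_0\subset M_0$ and $A_1\subset M_1$ such that $A_0\subset A_1$. The subfactor may always be chosen
hyperfinite. Both $\Gamma$ and $G$ are recovered from the relative commutants of $A_0$ in the Jones
tower.

For factors whose Cartan subalgebra is rigid, the compatibility we need is automatic. Using the
theorems of Popa and Vaes (\cite{PV1}, \cite{PV2}), we prove that every extremal subfactor of
$L^\infty(X)\rtimes\Lambda$ has a fixed point algebra as its standard invariant, for every free
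ergodic probability measure preserving action of a nonamenable free or hyperbolic group $\Lambda$.
For free groups we find the exact list of invariants as the action varies. If
$\Lambda=\mathbb F_\infty$, all fixed point algebras occur. If $\Lambda=\mathbb F_n$ with
$2\le n<\infty$, or more generally if $\Lambda$ is a nonamenable hyperbolic group with a nonzero
$\ell^2$-Betti number, then exactly those occur for which $G$ can be chosen to preserve the spin
vector.

The closest earlier result is due to Popa \cite[Section 7]{PopB}. He showed that an irreducible
subfactor of a factor in his class $\mathcal{HT}$ has integer index, and is a composition of three
inclusions of standard types. The standard invariant of a composition is not determined by the
invariants of its steps, and our group $G$ supplies what is missing. For special actions, all finite
index bimodules have been computed by Vaes \cite{Vae}. In ergodic theory, Zimmer \cite{Zim} attached
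a compact group to a cocycle with compact target, and Aoi and Yamanouchi \cite{AY} attached a totally
disconnected group to a Hecke pair of equivalence relations. The group $G$ combines features of
these two. We do not determine which SPAs come from hyperfinite subfactors when no condition on
Cartan subalgebras is imposed; see \cite{WW} for recent progress on that problem.

Section 2 fixes notation. In section 3 we recover a BGPA and its automorphisms from a single tower
of finite dimensional algebras. In section 4 we build such a tower from a Cartan subalgebra. In
section 5 we construct subfactors from fixed point algebras and prove the main results, theorems 5.2
and 5.3. Examples are given in section 6.

\section{The bipartite graph planar algebra}

All factors have separable predual. The word subfactor will mean an extremal inclusion of $II_1$
factors with finite index $\delta^2$. We write $M_0\subset M_1\subset M_2\subset\dots$ for the Jones
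tower, $\tau$ for its trace, and $e_n\in M_{n+1}$ for the Jones projections. The standard invariant
$P$ has box spaces $P_n^+=M_0'\cap M_n$ and $P_n^-=M_1'\cap M_{n+1}$. Reversing the shading gives the
dual of $P$, which is the standard invariant of $M_1\subset M_2$.

In any planar $*$-algebra of modulus $\delta$, let $l$ and $r$ be the operations which add a strand
on the left and on the right, and let $LC$ and $RC$ be the left and right caps. We treat $r$ as an
inclusion. We have $e_n=l^{n-1}(e_1)$, and in a standard invariant $l^n$ maps the $k$-boxes of the
appropriate shading onto $M_n'\cap M_{n+k}$. For a $k$-box $x$ with $k\ge1$, isotopy gives
\begin{equation}\label{caps}
e_kxe_k=\delta^{-1}RC(x)e_k,\qquad e_1l(x)e_1=\delta^{-1}l^2(LC(x))e_1.
\end{equation}
The element $W_{n,k}=\delta^ke_{n+1}e_{n+2}\cdots e_{n+k+1}$ is a partial isometry with initial
projection $e_{n+k+1}$, and for every $k$-box $x$,
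\begin{equation}\label{shift}
W_{n,k}\,l^n(x)=l^{n+2}(x)\,W_{n,k}.
\end{equation}
The planar operad is generated by the units, multiplication, $l$, $r$, the caps and $e_1$, and the
caps are determined by (\ref{caps}). Hence a family of unital $*$-homomorphisms between box spaces
is a map of planar algebras as soon as it commutes with $l$ and $r$ and preserves $e_1$ in both
shadings (see \cite[Section 2]{Bur}).

Let $\Gamma$ be a connected locally finite bipartite graph, possibly with multiple edges. Let $\mu$
be a spin vector of modulus $\delta$, and put $m=\mu^2$. Thus
$\sum_{s(a)=v}m(t(a))=\delta m(v)$ for every vertex $v$, where $a$ runs over the edges starting at
$v$ and $t(a)$ is the other endpoint. Let $H_n(v,w)$ be the Hilbert space with the paths of length
$n$ from $v$ to $w$ as an orthonormal basis, and set
$$V_n(v)=\bigoplus_wB(H_n(v,w)).$$
The box space $V_n^\pm$ of $P_\Gamma$ consists of the bounded families $T=(T_v)$, with
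$T_v\in V_n(v)$ and $v$ ranging over the even ($+$) or odd ($-$) vertices. The maps $l$ and $r$ let an
operator act on the last or first $n$ edges of a longer path. The component of $e_1$ at $v$ is the
projection onto the vector $\sum_{s(a)=v}\mu(t(a))\,a\bar a$. The map $E=\delta^{-1}RC$ is a
conditional expectation of $V_n^\pm$ onto $V_{n-1}^\pm$. On paths ending at $v$ it is given by
\begin{equation}\label{exp}
E(T)=\sum_w\frac{m(w)}{\delta m(v)}\,({\rm id}\otimes\Tr_{H_1(v,w)})(T^{v,w}),
\end{equation}
where $T^{v,w}$ is the compression of $T$ to the paths whose last two vertices are $v,w$. The left
cap is given by the mirror image formula.

Let $U(\Gamma)$ be the following group. An element $g$ consists of a parity preserving permutation
of the vertices, with $m(gv)=\chi(g)m(v)$ for some constant $\chi(g)>0$, together with a unitary
$H_1(v,w)\to H_1(gv,gw)$ for each even $v$ and odd $w$. It acts on $H_1(w,v)=\overline{H_1(v,w)}$ by
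the conjugate unitary, and on longer paths by tensor products. We will use Burstein's description of
the automorphism group \cite[Theorems 3.1 and 3.2]{Bur}: \emph{conjugation defines a homomorphism
of $U(\Gamma)$ onto ${\rm Aut}\,P_\Gamma$.} In the topology of pointwise convergence on paths, the
stabilizer of each vertex in $U(\Gamma)$ is compact.

\begin{dfn}
A \emph{fixed point algebra} is an SPA which is isomorphic to $P_\Gamma^G$ for some $\Gamma$ and $\mu$
as above and some subgroup $G\subset U(\Gamma)$. It is \emph{balanced} if these can be chosen so that
$G$ preserves $\mu$.
\end{dfn}

Since $P_0^\pm=\mathbb C$, the group $G$ is transitive on the vertices of each parity. Exchanging the
parities shows that both classes are closed under duality.

\section{Towers over a planar algebra}

Fix an SPA $P$ of modulus $\delta$. In this section we give a criterion for $P$ to be a fixed point
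algebra which can be checked near one vertex. The method is that of the embedding theorems of
\cite{JP} and \cite{CHPS}; we include proofs because our graphs may be infinite.

\begin{dfn}
A \emph{$P$-tower} is a sequence of finite dimensional $C^*$-algebras
$\mathbb C=B_0\subset B_1\subset\dots$, with a faithful tracial state $\tr$ and compatible unital
inclusions $P_n^+\subset B_n$, which satisfies the following conditions. Here $E_n$ is the trace
preserving expectation onto $B_n$.
\begin{itemize}
\item[(T1)] For $n\ge1$, $x\in B_n$ and $y\in B_{n+1}$, we have $e_nxe_n=E_{n-1}(x)e_n$,
$E_n(e_n)=\delta^{-2}$ and $ye_n=\delta^2E_n(ye_n)e_n$.
\item[(T2)] $B_n$ commutes with $l^n(x)$ for every box $x$ of $P$ with shading $(-1)^n$.
\end{itemize}
A morphism of $P$-towers is a compatible family of trace preserving $*$-homomorphisms which restrict
to the identity on each $P_n^+$.
\end{dfn}

If $P$ is a planar $*$-subalgebra of $P_\Gamma$ and $v$ is an even vertex, then the algebras $V_n(v)$
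form a $P$-tower, with trace $\delta^{-n}RC^n$. We denote it by $V(v)$.

Even without $P$, these algebras and their Jones projections determine all of $P_\Gamma$. Write
$B_n=V_n(v)$ and fix $k\ge0$. Let $n$ run over the even numbers or over the odd numbers. We call a
bounded sequence $b_n\in B_n'\cap B_{n+k}$ \emph{flat} if $W_{n,k}b_n=b_{n+2}W_{n,k}$ for all such $n$.

\begin{lem}
The map $T\mapsto(l^n(T)_v)_n$ is a bijection from $V_k^\pm$ onto the flat sequences indexed by even
$(+)$ or odd $(-)$ numbers. Under this bijection the product, the adjoint and $r$ are computed
termwise, $l$ shifts the index by one, and $e_1$ corresponds to $(e_{n+1})_n$.
\end{lem}
\begin{pf}
Put $\beta_n(T)=l^n(T)_v$, and let $S_n$ be the set of endpoints of paths of length $n$ from $v$.
The sets $S_n\subset S_{n+2}\subset\dots$ exhaust the vertices of one parity. We have
$H_{n+k}(v,u)=\bigoplus_{w\in S_n}H_n(v,w)\otimes H_k(w,u)$. Therefore $\beta_n$ maps onto
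$B_n'\cap B_{n+k}$, and $\beta_n(T)=0$ exactly when $T_w=0$ for all $w\in S_n$. This shows that our
map is injective. Its values are flat by (\ref{shift}).

Conversely, let $(b_n)$ be flat, and write $b_n=\beta_n(T^n)$. By flatness and (\ref{shift}), the
element $c=\beta_n(T^n-T^{n+2})$ satisfies $W_{n,k}c=0$. So $e_{n+k+1}c=0$, and applying
$E_{n+k+1}$ gives $c=0$. Thus $T^n$ and $T^{n+2}$ agree on $S_n$, and these components assemble to an
element $T$ with $\beta_n(T)=b_n$ for all $n$. The remaining statements are immediate from the
definition of $\beta_n$.
\end{pf}

\begin{lem}
Every $P$-tower is isomorphic to $V(v_0)$, for some BGPA $P_\Gamma$ of modulus $\delta$, some
embedding $P\subset P_\Gamma$ and some even vertex $v_0$.
\end{lem}
\begin{pf}
We first recall the path model of a tower satisfying (T1) (see \cite{GHJ}, \cite{CHPS}). The span
$I_{n+1}$ of $B_ne_nB_n$ is an ideal of $B_{n+1}$, and it is canonically isomorphic to the basic
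construction of $B_{n-1}\subset B_n$. Its simple summands correspond to those of $B_{n-1}$, a minimal
projection $p$ corresponding to $pe_n$. Write $B_{n+1}=I_{n+1}\oplus J_{n+1}$, with $J_0=B_0$ and
$J_1=B_1$. The relation $e_{n-1}=\delta^2e_{n-1}e_ne_{n-1}$ gives $I_n\subset I_{n+1}$, so in the
Bratteli diagram the summands of $J_{n+1}$ are joined only to summands of $J_n$ on the previous level.

Let $\Gamma$ be the graph formed by the summands of all the $J_n$ and these edges, and let $v_0$ be the
vertex $B_0$. The summands of $B_n$ are then labelled by $S_n$. If $p$ is a minimal projection in the
summand $w$ of $B_n$, put $m(w)=\delta^n\tr(p)$. This does not depend on $n$, since
$E_n(e_n)=\delta^{-2}$, and the consistency of $\tr$ says that $m$ has modulus $\delta$.

The towers $B_n$ and $V_n(v_0)$ now have the same Bratteli diagram and the same weights. An
isomorphism $\phi$ defined up to level $n$ extends to $I_{n+1}$ by $xe_ny\mapsto\phi(x)e_n\phi(y)$. It
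extends to $J_{n+1}$ because unital homomorphisms with equal multiplicities are unitarily conjugate.
So we may assume that $B_n=V_n(v_0)$, with the same Jones projections.

For a box $x$ of $P$, the sequence $(l^n(x))_n$ is flat by (T2) and (\ref{shift}). By lemma 3.1 it
defines a box $\iota(x)$ of $P_\Gamma$. The maps $\iota$ are injective unital $*$-homomorphisms which
commute with $l$ and $r$ and preserve $e_1$, so they form a planar embedding. Taking $n=0$ gives
$\iota(x)_{v_0}=x$ for $x\in P_k^+$.
\end{pf}

From now on, given $P\subset P_\Gamma$, we let $G$ be the group of all elements of $U(\Gamma)$ which
fix $P$ pointwise. It is closed. We write $G_v$ for the stabilizer of a vertex $v$.

\begin{lem}
Let $v,v'$ be even vertices and let $\phi:V(v)\to V(v')$ be an isomorphism of $P$-towers. Then there
is $g\in G$ with $gv=v'$ and $(gTg^{-1})_{v'}=\phi(T_v)$ for all $T\in V_k^+$ and all $k$.
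\end{lem}
\begin{pf}
Since $\phi$ preserves the Jones projections, it carries the flat sequences at $v$ bijectively onto
those at $v'$. By lemma 3.1 this defines an automorphism $\alpha$ of $P_\Gamma$, with
$l^n(\alpha(T))_{v'}=\phi(l^n(T)_v)$. If $T\in P$ then $l^n(T)\in P$, so the right side is
$l^n(T)_{v'}$, and $\alpha(T)=T$. Let $g\in U(\Gamma)$ implement $\alpha$. The stated formula is the
case $n=0$, and applying it to the indicator function of $v$ shows that $gv=v'$.
\end{pf}

\begin{thm}
Let $P\subset P_\Gamma$, and let $v_0$ be an even vertex. Assume that
\begin{itemize}
\item[(a)] every element of $V_n(v_0)$ which is fixed by all automorphisms of the $P$-tower $V(v_0)$
lies in $P_n^+$;
\item[(b)] every vertex at distance two from $v_0$ lies in the orbit $Gv_0$.
\end{itemize}
Then $P=P_\Gamma^G$.
\end{thm}
\begin{pf}
By (b) and connectedness, $G$ is transitive on the even vertices. Let $T\in V_n^+$ be
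$G$-invariant. By lemma 3.3 and (a), we have $T_{v_0}=x_{v_0}$ for some $x\in P_n^+$. The element
$T-x$ is invariant and vanishes at $v_0$, so it is zero. If $T\in V_n^-$ is invariant, it follows that
$l(T)\in P_{n+1}^+$, and then $T=\delta^{-1}LC(l(T))\in P_n^-$.
\end{pf}

\section{Subfactors with Cartan subalgebras}

Let $M_0\subset M_1$ be a subfactor with standard invariant $P$. Let $A$ be a Cartan subalgebra of
$M_0$, i.e.\ a maximal abelian subalgebra whose unitary normalizer $\mathcal N(A)$ generates $M_0$. Put
$$C_n=A'\cap M_n .$$
Then $A$ is central in $C_n$, and $P_n^+\subset C_n$. The expectation $E_{M_0}$ maps $C_n$ onto
$A'\cap M_0=A$, and its restriction to $C_n$ is tracial. The Pimsner-Popa inequality \cite{PP} gives
\begin{equation}\label{pp}
E_{M_0}(x)\ge\delta^{-2n}x\qquad(0\le x\in C_n).
\end{equation}

Let $\hat A$ be the compact space of all characters of the $C^*$-algebra $A$. For
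$\omega\in\hat A$, the functional $\omega\circ E_{M_0}$ is a tracial state on $C_n$. Let
$\pi_\omega:C_n\to B_n^\omega$ be the quotient by its null ideal. We have
$\pi_\omega(a)=\omega(a)1$ for $a\in A$. Working with all characters, rather than with almost every
point of a measure space, will spare us any discussion of measurability.

\begin{lem}
The algebras $B_n^\omega$ form a $P$-tower $B^\omega$.
\end{lem}
\begin{pf}
By (\ref{pp}), a positive element of norm one in $B_n^\omega$ has trace at least $\delta^{-2n}$. A
family of such elements with pairwise zero products has at most $\delta^{2n}$ members, so
$B_n^\omega$ is finite dimensional. On $P_n^+$ the trace $\omega\circ E_{M_0}$ equals $\tau$, so
$\pi_\omega$ is injective there. The expectation $E_{M_{n-1}}$ maps $C_n$ to $C_{n-1}$ and descends to
the quotients. Conditions (T1) and (T2) hold in the Jones tower, and so they hold in $B^\omega$.
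\end{pf}

We will twice use the following construction. Suppose that $\omega_i\to\omega'$ along an ultrafilter,
and that $\phi_i:B^{\omega_i}\to B^\omega$ are morphisms of $P$-towers. Since $B_n^\omega$ is finite
dimensional, $x\mapsto\lim_i\phi_i(\pi_{\omega_i}(x))$ is a $*$-homomorphism from $C_n$ to
$B_n^\omega$. It pulls the trace back to $\omega'\circ E_{M_0}$. Hence
\begin{equation}\label{limit}
\psi(\pi_{\omega'}(x))=\lim_i\phi_i(\pi_{\omega_i}(x))
\end{equation}
defines a morphism $\psi:B^{\omega'}\to B^\omega$.

\begin{lem}
The $P$-towers $B^\omega$ are all isomorphic, and every morphism between two of them is an
isomorphism.
\end{lem}
\begin{pf}
Each $u\in\mathcal N(A)$ normalizes $C_n$ and commutes with $P_n^+$, so $\Ad u$ induces an isomorphism
$B^{\omega\circ\Ad u}\to B^\omega$. Projections of equal trace in $A$ are conjugate under
$\mathcal N(A)$. So finitely many conjugates of any nonzero projection have supremum $1$, and it
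follows that every orbit of $\mathcal N(A)$ in $\hat A$ is dense. By (\ref{limit}) there is then a
morphism $B^{\omega'}\to B^\omega$ for every pair $\omega,\omega'$. Morphisms preserve a faithful
trace, so they are injective. Thus $\dim B_n^\omega$ does not depend on $\omega$, and they are also
surjective.
\end{pf}

\begin{lem}
If $b\in B_n^\omega$ is fixed by every automorphism of $B^\omega$, then $b\in P_n^+$.
\end{lem}
\begin{pf}
For each $\omega'\in\hat A$ choose an isomorphism $\phi_{\omega'}:B^{\omega'}\to B^\omega$. For
$x\in C_n$ define a function $f(x)$ on $\hat A$ by
$$f(x)(\omega')=\tr\big(b^*\phi_{\omega'}(\pi_{\omega'}(x))\big).$$
By the assumption on $b$, this does not depend on the choices. If $\omega_i\to\omega'$ along an
ultrafilter, we may therefore compute $f(x)(\omega')$ using the isomorphism (\ref{limit}) built from
the $\phi_{\omega_i}$. This gives $f(x)(\omega_i)\to f(x)(\omega')$. So $f(x)$ is continuous, and we
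regard it as an element of $A$.

The map $f:C_n\to A$ is $A$-linear, and $|f(x)|^2\le\tr(b^*b)E_{M_0}(x^*x)$ by the Cauchy-Schwarz
inequality. Independence of the choices also gives $f(uxu^*)=uf(x)u^*$ for $u\in\mathcal N(A)$. Hence
$\tau(f(x))=\langle x,y\rangle$ for a vector $y\in L^2(C_n)$ which commutes with $\mathcal N(A)$. Such
a vector commutes with $M_0$, so it lies in $L^2(M_0'\cap M_n)=P_n^+$. By $A$-linearity,
$f(x)=E_{M_0}(y^*x)$. Evaluating at $\omega$ gives $b=\pi_\omega(y)$.
\end{pf}

By lemmas 3.2 and 4.2, the Cartan subalgebra $A$ determines an embedding $P\subset P_\Gamma$ and a
vertex $v_0$ such that every $B^\omega$ is isomorphic to $V(v_0)$. Lemma 4.3 is condition (a) of
theorem 3.1. So far we have assumed nothing about the position of $A$ in $M_1$. This enters through
condition (b).

\begin{dfn}
The Cartan subalgebra $A$ is \emph{commensurated} by $M_1$ if, for every nonzero projection
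$z\in M_0'\cap M_2$, there is a nonzero partial isometry $s\in M_2$ such that
$$p=s^*s\in C_2,\qquad p\le z,\qquad ss^*=ae_1,\qquad s(Ap)s^*=Aae_1$$
for some projection $a\in A$.
\end{dfn}

\begin{thm}
If $A$ is commensurated by $M_1$, then $P=P_\Gamma^G$.
\end{thm}
\begin{pf}
We must check condition (b). Let $w$ be at distance two from $v_0$, and let $O=G_{v_0}w$. Let
$z\in V_2(v_0)$ be the projection onto the paths which end in $O$. By lemma 3.3 it is fixed by every
automorphism of $V(v_0)$, so $z\in P_2^+$ by lemma 4.3. Choose $s$, $p$ and $a$ for this projection as
in the definition.

Let $\theta:A\to Aa$ be the homomorphism given by $sbs^*=\theta(b)e_1$. Choose $\omega'\in\hat A$ with
$\omega'(a)=1$, and put $\omega=\omega'\circ\theta$. Since $e_1M_2e_1=M_0e_1$, we have
$e_1C_2e_1=Ae_1$. For every $n$, the map $\Ad s$ is an isomorphism
$$pC_{n+2}p=(Ap)'\cap pM_{n+2}p\ \longrightarrow\ (Aae_1)'\cap ae_1M_{n+2}ae_1=ae_1C_{n+2}ae_1 .$$
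In particular $pC_2p=Ap$. Conjugating the inequality $E_{M_0}(p)\ge\delta^{-4}p$ by $s$ gives
$\omega(E_{M_0}(p))\ge\delta^{-4}$. So $q=\pi_\omega(p)$ is nonzero, and it is a minimal projection of
$B_2^\omega$ lying under $z$.

Let $x\in pC_{n+2}p$, and write $E_{M_2}(x)=bp$ with $b\in A$. Then $E_{M_2}(sxs^*)=\theta(b)e_1$. The
normalized traces of $\pi_\omega(x)$ and of $\pi_{\omega'}(sxs^*)$, in the corners under $q$ and $e_1$
respectively, are therefore both equal to $\omega(b)$. Hence $\Ad s$ induces compatible trace
preserving isomorphisms
$$qB_{n+2}^\omega q\ \longrightarrow\ e_1B_{n+2}^{\omega'}e_1 .$$
For $y\in P_n^+$ they send $l^2(y)q$ to $l^2(y)e_1$, because $l^2(y)$ commutes with $M_2$.

Now identify $B^\omega$ and $B^{\omega'}$ with $V(v_0)$. The projection $q$ has as its range a line in
$H_2(v_0,w')$, for some $w'\in O$. So the algebras $qV_{n+2}(v_0)q$, with the inclusions
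$y\mapsto l^2(y)q$, form the $P$-tower $V(w')$. In the same way $e_1$ gives the $P$-tower $V(v_0)$. We
have shown that $V(w')\cong V(v_0)$. By lemma 3.3, $w'\in Gv_0$, and so $w\in Gv_0$.
\end{pf}

We now give two situations in which the hypothesis holds. Both use a standard consequence of
(\ref{pp}).

\begin{lem}
Let $C$ be a von Neumann algebra with $A\subset C\subset C_n$. Then every projection of $C$ is a sum
of orthogonal projections $p\in C$ with $pCp=Ap$.
\end{lem}
\begin{pf}
It suffices to find one nonzero $p$ under a given nonzero projection $p_0$. Let $c$ be the infimum of
$\|E_{M_0}(p)\|$ over the nonzero projections $p\le p_0$ in $C$, and choose such a $p$ with
$\|E_{M_0}(p)\|<c+\delta^{-2n}$. Let $q\le p$ be a projection in $C$, and let $a\in A$ be the support
of $E_{M_0}(p-q)$. Cutting (\ref{pp}) by spectral projections of $E_{M_0}(p-q)$ shows that
$E_{M_0}(p-q)\ge\delta^{-2n}a$. So $\|E_{M_0}(qa)\|<c$, which forces $qa=0$. Since also
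$(p-q)(1-a)=0$, we get $q=p(1-a)\in Ap$.
\end{pf}

\begin{lem}
If $A$ is contained in a Cartan subalgebra $A_1$ of $M_1$, then $A$ is commensurated by $M_1$.
\end{lem}
\begin{pf}
By lemma 4.4 there is a partition of unity $(q_i)$ in $A_1$ with $A_1q_i=Aq_i$. Let
$z\in M_0'\cap M_2$ be a nonzero projection. Since $M_1e_1M_1$ spans $M_2$, we have $zM_1e_1\ne0$. So
$y=zxe_1$ is nonzero for some $x=q_iuq_j$, where $u$ is a unitary normalizing $A_1$.

For each self-adjoint $b\in A$ there is a self-adjoint $b'\in A$ with $xb=b'x$, and every
self-adjoint $b'\in A$ satisfies this for some $b$. Then also $yb=b'y$. It follows that $y^*y$ and
$yy^*$ commute with $A$. So $yy^*\in zC_2z$ and $y^*y\in e_1C_2e_1=Ae_1$. The partial isometry $t$ in
the polar decomposition of $y$ again satisfies $tb=b't$, and $s=t^*$ has the required properties.
\end{pf}

We write $\prec$ for Popa's intertwining relation. For abelian subalgebras $A'$ and $A''$ of corners of
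a $II_1$ factor, $A'\prec A''$ means that there are a nonzero partial isometry $t$ and a normal
homomorphism $\theta$ from a corner of $A'$ to a corner of $A''$ such that $bt=t\theta(b)$. We need two
known results.
\begin{itemize}
\item Let $\Lambda$ be a countable free group or a hyperbolic group, acting on a tracial von Neumann
algebra $D$ and preserving the trace. If $A'$ is an amenable subalgebra of a corner of
$D\rtimes\Lambda$, then either $A'\prec D$, or the normalizer of $A'$ in this corner generates an
algebra which is amenable relative to $D$ (\cite{PV1}, \cite{PV2}).
\item If $A'$ and $A''$ are maximal abelian in their corners and $A'\prec A''$, then there is a nonzero
partial isometry $s$ with $s^*s\in A'$, $ss^*\in A''$ and $sA's^*=A''ss^*$
(\cite[Appendix]{PopB}, \cite[Theorem 2.5]{HV}).
\end{itemize}
Below, $L^\infty(X)\rtimes\Lambda$ always refers to a free ergodic probability measure preserving
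action.

\begin{lem}
Let $M_0=L^\infty(X)\rtimes\Lambda$, where $\Lambda$ is a nonamenable free or hyperbolic group. Then
$A=L^\infty(X)$ is commensurated by $M_1$.
\end{lem}
\begin{pf}
Since $e_1M_2e_1=M_0e_1$, we may view $M_2$ as a corner of $(M_k(\mathbb C)\otimes A)\rtimes\Lambda$ for
some $k$, with $Ae_1$ as a diagonal corner of $M_k(\mathbb C)\otimes A$. Let $z\in M_0'\cap M_2$ be a
nonzero projection. The algebra generated by the normalizer of $Az$ contains $M_0z$. So it is not
amenable, and hence not amenable relative to the amenable algebra $M_k(\mathbb C)\otimes A$. By the first
result, $Az\prec Ae_1$.

Let $t\in zM_2e_1$ be an intertwiner. By lemma 4.4 there is a projection $p\le z$ in $C_2$ with
$pC_2p=Ap$ and $pt\ne0$. Then $Ap$ is maximal abelian in $pM_2p$, and the polar part of $pt$ shows that
$Ap\prec Ae_1$. The second result provides $s$.
\end{pf}

The $\ell^2$-Betti numbers of $\Lambda$ give a further restriction, by a computation modelled on
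\cite[Section 7]{PopB}. We use the following facts from \cite{Gab2}. The orbit relation of a free
probability measure preserving action has the same numbers $\beta_j$ as the group. Restricting an
ergodic relation to a set of measure $t$ divides them by $t$. Passing to a subrelation of finite
index multiplies them by the index.

\begin{thm}
Let $M_0=L^\infty(X)\rtimes\Lambda$, where $\Lambda$ is a nonamenable free or hyperbolic group. Then the
standard invariant of every subfactor $M_0\subset M_1$ is a fixed point algebra. If
$0<\beta_j(\Lambda)<\infty$ for some $j$, it is balanced.
\end{thm}
\begin{pf}
The first statement follows from lemma 4.6 and theorem 4.1. For the second, keep the notation
$w,O,z,s,p,a$ from the proof of theorem 4.1. Put $L=|O|$, $k=\dim H_2(v_0,w)$ and
$\rho=m(w)/m(v_0)$. We will show that $\rho=1$. Since $G$ is transitive on even vertices and scales
$m$, this implies that $m$ is constant on them, so that $G$ preserves $\mu$. We have
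$$\tau(z)=\delta^{-2}Lk\rho,\qquad \tau(a)=\delta^2\tau(p).$$

By (\ref{pp}), every irreducible representation of $C_2$ factors through some $\pi_\omega$. Each
$\pi_\omega(z)$ is central, and $\pi_\omega(C_2z)$ is a sum of $L$ copies of $M_k(\mathbb C)$. So $z$ is
central in $C_2$, and $C_2z\cong M_k(\mathbb C)\otimes Z$ with $Z$ abelian. The group $\Lambda$ acts on
$C_2z$ by conjugation. The action on $Z$ is free, since $Z\supset Az$. It is also ergodic: an invariant
element of $Z$ lies in $P_2^+$, so its image in $V_2(v_0)$ is a $G_{v_0}$-invariant function on $O$.

Let $N$ be generated by $C_2z$ and $M_0z$. Since $E_{M_0}(C_2)=A$, this is the crossed product
$(C_2z)\rtimes\Lambda$, and it is a factor. The fibers of $C_2z$ have constant dimension $Lk^2$ and
$\hat A$ is totally disconnected, so the Gram-Schmidt process on a finite clopen partition gives an
orthonormal basis of $C_2z$ over $Az$ with $Lk^2$ elements. It is also a basis of $N$ over $M_0z$, so
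$[N:M_0z]=Lk^2$. By extremality and the local index formula \cite{PP},
$[zM_2z:M_0z]=\delta^4\tau(z)^2=(Lk\rho)^2$. Therefore
$$[pM_2p:pNp]=[zM_2z:N]=L\rho^2.$$

The algebra $Ap$ is Cartan in both $pNp$ and $pM_2p$. In $pNp$, its equivalence relation is the orbit
relation of $\Lambda$ on $Z$, restricted to the central support of the abelian projection $p$. This set
has measure $k\tau(p)/\tau(z)$. In $pM_2p$, its relation is identified by $\Ad s$ with the orbit
relation on $X$, restricted to a set of measure $\tau(a)$. The first relation has index $L\rho^2$ in
the second. Hence
$$\frac{\tau(z)}{k\tau(p)}\,\beta_j(\Lambda)=L\rho^2\,\frac{\beta_j(\Lambda)}{\delta^2\tau(p)}.$$
This says that $\rho=\rho^2$, and so $\rho=1$.
\end{pf}

\section{Planar fixed point subfactors}

We now go in the other direction. Let $P=P_\Gamma^G$ be an SPA, with $G$ the closed group of all elements
of $U(\Gamma)$ fixing $P$. We will let $G$ act on a factor, tensor this factor with the path algebras of
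$\Gamma$, and take invariants. This follows Wassermann \cite{Was}, and Arano and Vaes \cite{AV} for the
use of a trace scaling action. Our task is to choose the action so that the Cartan subalgebras survive.

Let $\Omega$ be the product of one copy of $\{0,1\}$ for each vertex, and of the unit sphere of
$H_1(v,w)$ for each adjacent pair with $v$ even. Give it the product of the uniform probability
measures. The group $G$ acts on $\Omega$ and preserves the measure.

Let $\Lambda$ be a countably infinite group. If $G$ preserves $\mu$, we take $Y$ to be a point.
Otherwise we assume that $\Lambda$ maps onto $\mathbb Z$, and we take $Y$ to be the Maharam extension of an
ergodic transformation of type $III_1$. This is a nonatomic $\sigma$-finite measure space with an
ergodic measure preserving action of $\mathbb Z$, and a commuting action of $\mathbb R_+^*$ which scales the
measure. We let $\Lambda$ act on $Y$ through $\mathbb Z$, and $G$ through $\chi$. Put
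$$D=L^\infty(\Omega^\Lambda\times Y),\qquad Q=D\rtimes\Lambda,$$
where $\Lambda$ acts on $\Omega^\Lambda$ by the Bernoulli shift. The action on $D$ is ergodic, since the
product of a mixing action and a properly ergodic action is ergodic \cite{SW}. The diagonal action of
$G$ commutes with that of $\Lambda$. So it extends to an action $\alpha$ on $Q$ which fixes the canonical
unitaries $u_\lambda$. We choose the direction of the scaling so that
$$\Tr_Q\circ\,\alpha_g=\chi(g)\Tr_Q .$$

\begin{lem}
Let $v$ be a vertex of $\Gamma$.
\begin{itemize}
\item[(a)] The action of $\Lambda$ on $D^{G_v}$ is free.
\item[(b)] Let $g\in G$ and $c\in Q$ satisfy $cy=\alpha_g(y)c$ for all $y\in Q^{G_v}$. Then $c$ is a
scalar, and $c=0$ unless $gv=v$.
\item[(c)] Every irreducible representation of $G_v$ occurs in $D$.
\end{itemize}
\end{lem}
\begin{pf}
Let $f_{v,t}\in D^{G_v}$ be the $\{0,1\}$-valued coordinate at $v$ in the copy of $\Omega$ indexed by
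$t\in\Lambda$. These coordinates, over all vertices and all $t$, are independent. If $\lambda\ne1$ or
$gv\ne v$, then infinitely many of the events $f_{v,\lambda t}=f_{gv,t}$ are independent and have
probability $1/2$. So the set on which they all hold is null. With $g=1$ this proves (a).

For (b), write $c=\sum c_\lambda u_\lambda$. Taking $y=f_{v,t}$ gives
$c_\lambda(f_{v,\lambda t}-f_{gv,t})=0$ for all $t$. So $c_\lambda=0$ unless $\lambda=1$ and $gv=v$.
Taking $y=u_\lambda$ shows that $c_1$ is $\Lambda$-invariant, hence scalar.

For (c), the linear functions on the spheres in $\Omega$ span a faithful representation of the compact
group $G_v$. Multiplying functions from different copies of $\Omega$ gives all tensor products of this
representation and its conjugate. These contain every irreducible representation, by the
Stone-Weierstrass theorem.
\end{pf}

For a vertex $w$ of parity $n$, let $K_n(w)=\bigoplus_vH_n(v,w)$ be spanned by all paths of length $n$
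which end at $w$. Define
$$\tilde N_n=\prod_wB(K_n(w))\otimes Q,\qquad N_n=\tilde N_n^G,$$
where the product consists of bounded families and $G$ acts diagonally. Since
$K_{n+1}(w)=\bigoplus_vK_n(v)\otimes H_1(v,w)$, we have inclusions $\tilde N_n\subset\tilde N_{n+1}$.
Formula (\ref{exp}) defines faithful normal $G$-equivariant expectations
$E:\tilde N_n\to\tilde N_{n-1}$. The algebra $V_n^+$ sits in $\tilde N_n$ as the operators with scalar
entries which preserve the initial vertex of a path. The usual computation with paths gives
\begin{equation}\label{markov}
e_nxe_n=E(x)e_n,\qquad E(e_n)=\delta^{-2},\qquad ye_n=\delta^2E(ye_n)e_n
\end{equation}
for $x\in\tilde N_n$ and $y\in\tilde N_{n+1}$. By transitivity, evaluation at any one vertex $w$ is an
isomorphism
$$N_n\cong\big(B(K_n(w))\otimes Q\big)^{G_w}.$$
For positive $x\in N_n$ we put
$$\Tr_n(x)=\delta^{-n}m(w)^{-1}(\Tr\otimes\Tr_Q)(x_w).$$
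This is a faithful normal trace. It does not depend on $w$, because $G$ scales $m$ and $\Tr_Q$ by the
same character.

\begin{lem}
Each $N_n$ is a factor, $N_0'\cap N_n=P_n^+$, and $\Tr_{n-1}\circ E=\Tr_n$ on $N_n$.
\end{lem}
\begin{pf}
By lemma 5.1(b), the center of $N_n$ is contained in $B(K_n(w))^{G_w}$. If $q$ and $q'$ are nonzero
projections in this algebra, then $(qB(K_n(w))q'\otimes Q)^{G_w}\ne0$ by lemma 5.1(c). So the center is
trivial.

Let $x\in N_0'\cap N_n$. Let $c\in Q$ be a matrix entry of $x_w$, from a path starting at $v$ to a path
starting at $gv$. Then $cy=\alpha_g(y)c$ for all $y\in Q^{G_v}$. By lemma 5.1(b) we get $x\in V_n^+$, and
so $x\in P_n^+$. The reverse inclusion is clear.

Finally, let $x\in N_n$ be positive. For adjacent vertices $v,w$, let $F(v,w)$ be the value of
$\Tr\otimes\Tr_Q$ on the compression of $x_w$ to $K_{n-1}(v)\otimes H_1(v,w)$. Then
$F(gv,gw)=\chi(g)F(v,w)$, and
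$$\delta^n\Tr_{n-1}(E(x))=\sum_w\frac{m(w)}{m(v)^2}F(v,w),\qquad
\delta^n\Tr_n(x)=\sum_v\frac1{m(w)}F(v,w).$$
If $F$ takes an infinite value, both sums are infinite by transitivity. Otherwise, let $T$ be the
$1$-box which acts on $H_1(v,w)$ as the scalar $F(v,w)/(m(v)\dim H_1(v,w))$. It is $G$-invariant, so it
lies in $P$. The two sums are $RC(T)$ and $LC(T)$, and they agree because $P$ is spherical.
\end{pf}

\begin{thm}
Let $P=P_\Gamma^G$ be an SPA and let $\Lambda$ be a countably infinite group. Assume that $G$ preserves
$\mu$ or that $\Lambda$ maps onto $\mathbb Z$. Then $P$ is the standard invariant of a subfactor
$M_0\subset M_1$ with Cartan subalgebras $A_0\subset A_1$, where $A_0\subset M_0$ is a corner of the
group measure space construction for a free ergodic measure preserving action of $\Lambda$. If $G$
preserves $\mu$, we may take $M_0=L^\infty(X)\rtimes\Lambda$.
\end{thm}
\begin{pf}
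Averaging over the compact group $G_w$ shows that $N_n=D_n\rtimes\Lambda$, where
$D_n\cong(B(K_n(w))\otimes D)^{G_w}$. The algebra $D_0\cong D^{G_w}$ is abelian, and $\Lambda$ acts on it
freely and ergodically. It contains $L^\infty(Y)$, so it has a nonzero projection $q$ of finite trace.
If $Y$ is a point, take $q=1$. Put $M_n=qN_nq$.

By lemma 5.2 these are $II_1$ factors, and $E$ restricts to the trace preserving expectations. By
(\ref{markov}), the span of $M_ne_nM_n$ is a nonzero ideal of $M_{n+1}$, so it is all of $M_{n+1}$.
Together with (\ref{markov}) this shows that $(M_n)$ is the Jones tower of $M_0\subset M_1$, with index
$\delta^2$ and Jones projections $qe_n$. We identify $M_0'\cap M_n$ with $P_n^+$, by lemma 5.2. The
algebra $l(P_n^-)$ commutes with $\tilde N_1$, so it is contained in $M_1'\cap M_{n+1}$. For $n\ge1$,
rotation gives $\dim(M_1'\cap M_{n+1})=\dim(M_0'\cap M_n)$ and $\dim P_n^-=\dim P_n^+$. Hence
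$M_1'\cap M_{n+1}=l(P_n^-)$.

For $T\in P_1^-$, equation (\ref{caps}) and sphericality give
$$\tau(e_1l(T))=\delta^{-3}LC(T)=\delta^{-3}RC(T)=\delta^{-2}\tau(l(T)).$$
So the expectation of $e_1$ onto $M_1'\cap M_2$ is a scalar, and the inclusion is extremal \cite{PP}.
Its lattice of higher relative commutants, with the trace and the Jones projections, is that of $P$.
Its standard invariant is therefore $P$ \cite{JonP}.

It remains to find the Cartan subalgebras. The algebra $D_1$ is finite of type $I$, and contains $D_0$.
Let $D'$ be a maximal abelian subalgebra of $D_1$ containing $D_0$. By lemma 5.1(a), $\Lambda$ acts freely
on the center of $D_1$, so $D'$ is maximal abelian in $N_1$. In a finite type $I$ algebra, maximal abelian
subalgebras are regular and any two are unitarily conjugate \cite{Kad}. So each $u_\lambda$ normalizes $D'$
after multiplication by a unitary of $D_1$, and $D'$ is regular in $N_1$. We take $A_0=D_0q$ and
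$A_1=D'q$.
\end{pf}

\begin{thm}
For an SPA $P$, the following are equivalent.
\begin{itemize}
\item[(a)] $P$ is a fixed point algebra.
\item[(b)] $P$ is the standard invariant of a subfactor $M_0\subset M_1$ such that a Cartan subalgebra
of $M_0$ is contained in a Cartan subalgebra of $M_1$.
\item[(c)] Condition (b) holds with $M_0$ and $M_1$ hyperfinite.
\item[(d)] $P$ is the standard invariant of a subfactor of $L^\infty(X)\rtimes\mathbb F_\infty$, for some
free ergodic probability measure preserving action.
\end{itemize}
\end{thm}
\begin{pf}
Lemma 4.5 and theorem 4.1 show that (b) implies (a). If (a) holds, apply theorem 5.1 with
$\Lambda=\mathbb Z$. The resulting factors are amenable, hence hyperfinite \cite{Con}. So (a) implies (c),
which implies (b).

The basic construction and the downward basic construction exchange subfactors and extensions of a
given factor, and they replace $P$ by its dual. Since (a) is invariant under duality, we may read (d) as
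a statement about inclusions with $M_0=L^\infty(X)\rtimes\mathbb F_\infty$. Then (d) implies (a) by
theorem 4.2.

Assume (a). If $P$ is balanced, theorem 5.1 with $\Lambda=\mathbb F_\infty$ gives (d). Otherwise apply it
with $\Lambda=\mathbb F_2$, choosing $q\in L^\infty(Y)$. Then $M_0$ is the algebra of an ergodic probability
measure preserving equivalence relation $\mathcal R$. This relation is a restriction of the orbit relation
of a free action of $\mathbb F_2$, so it is treeable \cite{JKL}. It contains the orbits of a free measure
preserving action of the kernel of $\mathbb F_2\to\mathbb Z$, so it is not amenable, and its cost is greater
than one \cite{Gab1}. By the induction formula for cost \cite{Gab1}, we may shrink $q$ so that the cost
is some $n\in\{2,3,\dots,\infty\}$. By Hjorth's theorem \cite{Hjo}, an ergodic treeable relation of cost
$n$ comes from a free action of $\mathbb F_n$. So $M_0\cong L^\infty(X)\rtimes\mathbb F_n$. If $n$ were finite,
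$P$ would be balanced by theorem 4.2, since $\beta_1(\mathbb F_n)=n-1$. Thus $n=\infty$.
\end{pf}

\begin{thm}
Let $\Lambda$ be a nonamenable hyperbolic group. Every subfactor of a factor $L^\infty(X)\rtimes\Lambda$ has
a fixed point algebra as its standard invariant, and every balanced fixed point algebra occurs for some
action of $\Lambda$. If $\Lambda$ has a nonzero $\ell^2$-Betti number, in particular if
$\Lambda=\mathbb F_n$ with $2\le n<\infty$, then the SPAs which occur are exactly the balanced fixed point
algebras.
\end{thm}
\begin{pf}
The $\ell^2$-Betti numbers of a hyperbolic group are finite. The statement follows from theorems 4.2
and 5.1, after passing to duals as above.
\end{pf}

\section{Examples}

\subsection{Introduction}

The results above turn questions about the subfactors of certain factors into questions about groups
acting on graphs. We illustrate this in three cases. We say that a subfactor has \emph{nested Cartan
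subalgebras} if it is as in theorem 5.2(b). Throughout this section, $\Lambda$ is a nonamenable free or
hyperbolic group.

\subsection{Finite depth subfactors}

A fusion category is \emph{group-theoretical} if its dual with respect to some indecomposable module
category is pointed, i.e.\ has only invertible simple objects \cite{ENO}.

\begin{thm}
An SPA of finite depth is a fixed point algebra if and only if its even part is group-theoretical. In
this case it is balanced.
\end{thm}
\begin{pf}
Suppose that $P=P_\Gamma^G$. For each $j$, the projection onto the paths whose endpoints are at distance
$j$ is central in $P_n^+$. Finite depth bounds the dimension of the center, so $\Gamma$ is finite. Then
$G$ must preserve $\mu$. It is therefore enough to consider finite graphs.

Let $\mathcal C$ be the multifusion category of $P$, and let $X_n$ be the alternating tensor powers of its
generator. Embeddings of $P$ in BGPAs of finite connected graphs correspond to indecomposable unitary
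module categories $\mathcal M$ over $\mathcal C$ \cite{GMPPS}. The vertices are the simple objects, and
$V_n^\pm$ is the algebra of natural endomorphisms of the functor $-\otimes X_n$. Every finitely semisimple
module category can be made unitary \cite{CGGH}.

Let $\mathcal D$ be the fusion category of module endofunctors of $\mathcal M$. As $\mathcal M$ varies, these
are exactly the duals of the even part of $P$. Let $\mathcal D_0\subset\mathcal D$ be generated by the
invertible objects. An invertible object, taken with a unitary module structure, is given by a
permutation of the vertices and unitaries between the spaces $H_1(v,w)$ whose tensor products commute
with $P$. In other words it is given by an element of the group $G$ fixing $P$, and every element of $G$
arises in this way. Hence $(V_n^\pm)^G$ is the endomorphism algebra of $X_n$ in
${\rm Fun}_{\mathcal D_0}(\mathcal M,\mathcal M)$.

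By double duality, $\mathcal C\simeq{\rm Fun}_{\mathcal D}(\mathcal M,\mathcal M)$. So $P=P_\Gamma^G$ exactly when
the forgetful functor from this category to ${\rm Fun}_{\mathcal D_0}(\mathcal M,\mathcal M)$ is fully faithful.
This functor is dual to the inclusion $\mathcal D_0\subset\mathcal D$, and duality exchanges fully faithful
and surjective functors \cite[Proposition 5.3]{ENO}. The condition is therefore
$\mathcal D_0=\mathcal D$.
\end{pf}

A hyperfinite subfactor of finite depth is determined by its standard invariant \cite{PopC}. So by
theorem 5.2, such a subfactor has nested Cartan subalgebras if and only if its even part is
group-theoretical. The same condition describes the finite depth SPAs which occur in the factors
$L^\infty(X)\rtimes\Lambda$, for each fixed $\Lambda$.

This is a stronger restriction than integrality of the index. Nikshych \cite{Nik} found a semisimple
Hopf algebra of dimension $36$ which is not group-theoretical, and it is a Kac algebra by \cite{GHR}.
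Its hyperfinite depth two subfactor has no nested Cartan subalgebras, and it has no outer action on any
factor $L^\infty(X)\rtimes\Lambda$.

\subsection{Temperley-Lieb subfactors}

Let $P=P_\Gamma^G$ be irreducible. Then $G$ is transitive on adjacent pairs of vertices. Let $a$ and $b$ be
the numbers of neighbors of an even and an odd vertex, and let $k$ be the common multiplicity of the
edges. The modulus condition gives $\delta^2=abk^2$. This recovers the integrality found in \cite{PopB},
and shows that the subfactors of noninteger index in \cite{WW} have no nested Cartan subalgebras.

Let $p\in V_2^+$ be the projection onto the vectors $\sum_cc\bar c$, where $c$ runs over the edges joining
one adjacent pair. Let $p'$ be the projection onto all closed paths. These are $G$-invariant, and
$e_1\le p\le p'\le1$. The three inequalities are strict exactly when $a>1$, $k>1$ and $b>1$
respectively. So if $\dim P_2^+=2$, at most one of $a,b,k$ exceeds one. Then $\Gamma$ is a star or a single
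multiple edge, and $P$ is the invariant of a group-subgroup subfactor \cite{Gup}, of its dual, or of a
Wassermann subfactor \cite{Was}.

Suppose also that $\delta>2$. For a star, the invariants of the symmetric group give $\dim P_4^+\ge15$.
For a multiple edge, the invariants of the unitary group give $\dim P_3^+\ge6$. The corresponding
Temperley-Lieb dimensions are $14$ and $5$. Hence no factor $L^\infty(X)\rtimes\Lambda$ has a subfactor of
index greater than $4$ with principal graph $A_\infty$, and no such subfactor has nested Cartan
subalgebras, even when its index is an integer.

\subsection{The degree (3,2) tree graph}

The last example comes from \cite[Section 5.7]{Bur}. Let $\Gamma$ be the tree in which every even vertex
meets one red and one blue edge, and every odd vertex meets two red edges and one blue edge. For $v$ even
and $w$ adjacent to it, let $m(w)/m(v)$ be $\sqrt2$ across a red edge and $1$ across a blue one. This has
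modulus $1+\sqrt2$. Let $G$ be the group of color preserving automorphisms. Both caps of the red
projection equal $\sqrt2$, and both caps of the blue projection equal $1$. So $P_\Gamma^G$ is an SPA of
index $3+2\sqrt2$.

In a balanced presentation, $m$ is constant on each parity class, so the index is the product of the two
vertex degrees. Thus $P_\Gamma^G$ is not balanced. By theorems 5.2 and 5.3 it is the standard invariant
of a subfactor of some $L^\infty(X)\rtimes\mathbb F_\infty$, but of no subfactor of any
$L^\infty(X)\rtimes\mathbb F_n$ with $2\le n<\infty$.

\end{document}
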